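\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem*{theorem}{Theorem}
\newtheorem*{criterion}{Handle criterion}

\title{Lefschetz fibrations by cutting $2$-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Ozbagci proved that every nonorientable $4$-dimensional handlebody without $3$- and $4$-handles admits a Lefschetz fibration over the disk. We give a short proof that uses no stabilization, handle slide or handle cancellation. After an isotopy of the attaching link, we cut each $2$-handle along chords of its core. The pieces are already the handles of a Lefschetz fibration. The same argument proves Harer's theorem for orientable handlebodies.
\end{abstract}

\maketitle

\section{Introduction}

As in \cite{MO}, a Lefschetz fibration has finitely many critical points, all interior, each modelled on $(z_1,z_2)\mapsto z_1z_2$. No orientation condition is imposed on the charts. On oriented manifolds such fibrations are called achiral.

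\begin{theorem}
Let $W$ be a compact connected $4$-dimensional handlebody without $3$- and $4$-handles. Then $W$ admits an explicit Lefschetz fibration over the disk whose regular fiber is a connected surface with nonempty boundary. If $W$ is nonorientable, so is the fiber.
\end{theorem}

\subsection*{Known proofs}
The orientable case is due to Harer \cite{H}, whose proof is sketched by Etnyre and Fuller \cite[\S2]{EF}. The nonorientable case is the main theorem of Miller and Ozbagci \cite[Theorem 1.1]{MO}, who adapt Harer's argument. That argument is the simplest earlier one we know, and the only one we know in the nonorientable case.

It projects the attaching link of the $2$-handles to a fiber and then applies two different moves. At each double point, a torus is added to the fiber, together with two new vanishing cycles, and the link is rerouted. Then the framings are corrected one unit at a time, by adding a band and a vanishing cycle and rerouting the link again. For each move one must check, by Kirby calculus, that the new handles cancel and that the rerouted link is the old one, and one must follow its framing through the move.

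For orientable $W$ there is another proof, using branched covers and braided surfaces \cite{LP,APZ}. For Stein surfaces there are also constructions using torus links \cite{AO}, contact cell decompositions \cite{AA} and, most recently, grid diagrams and Kirby calculus \cite{T1,T2}.

\subsection*{What is new}
The proof is new, not the statement. Its idea is that no handles need to be added to $W$, because the extra bands of the fiber and all the Lefschetz handles can be found inside the given $2$-handles. One cut does the work of both of Harer's moves. It breaks a knotted attaching circle into simple closed curves, and it breaks the framing coefficient into a sum of terms $\pm1$. Since we only decompose $W$, there is no new manifold or link to identify with the old one, and no change of framing to compute. What remains is an isotopy of a link diagram in a surface.

Subdividing a handle is a classical operation. The position of the link in Step~1 is a variant of the arc and three-page presentations of Cromwell \cite{C} and Dynnikov \cite{D}. The resulting fibers resemble those of Tanaka \cite{T1}, who lifts segments of a grid diagram over Hopf bands and identifies the total space by Kirby moves. We make no claim that our fibers have small genus.

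\section{The handle criterion}

Put $I=[-1,1]$. Our disk is the square $D=I\times I$, with coordinates $(x,y)$, and we call $y$ the \emph{height}. Corners are rounded as usual. We record the framing of a $2$-handle by a nowhere zero normal vector field along its attaching circle.

Like the proofs in \cite{H,EF,MO}, ours ends with the standard handle description of Lefschetz fibrations; see Kas \cite{K}, \cite[\S8.2]{GS} or \cite[\S2]{EF}. It is the only fact about Lefschetz fibrations that we use.

\begin{criterion}
Let $F$ be a compact connected surface. Attach $2$-handles to $F\times D$ along circles $\gamma_j\times\{d_j\}$, where the $\gamma_j$ are simple closed curves in the interior of $F$ and the $d_j\in\partial D$ are distinct. Suppose that each framing makes one full turn, of either sign, relative to the direction of $\partial D$. Then the result is a Lefschetz fibration over the disk with fiber $F$ and vanishing cycles $\gamma_j$.
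\end{criterion}

The sources take $F$ oriented, but the construction is local. Indeed, an attaching circle has trivial normal bundle, and here this bundle is the sum of a trivial line and the normal bundle of $\gamma_j$ in $F$. So $\gamma_j$ has an annular neighborhood $A_j$. The construction changes the projection to $D$ only on the product of $A_j$ with a small half-disk at $d_j$. This product is orientable whether or not $F$ is.

\section{Proof of the theorem}

The union of the $0$- and $1$-handles of $W$ is $\Sigma\times D$, where $\Sigma$ is a connected surface with a disk for each $0$-handle and a band, twisted or not, for each $1$-handle. Attaching $2$-handles preserves orientability, so $\Sigma$ is nonorientable if $W$ is.

Let $H=\Sigma\times I$, where the second coordinate is $x$. The closed connected surface $S=\partial H$ consists of
\[
\text{the \emph{front} }\Sigma\times\{1\},\qquad
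\text{the \emph{back} }\Sigma\times\{-1\},\qquad
\text{the \emph{rim} }\partial\Sigma\times I .
\]
We have $\partial(\Sigma\times D)=(S\times I)\cup(H\times\{\pm1\})$. The two copies of $H$ are regular neighborhoods of graphs, so the attaching link of the $2$-handles can be pushed off them. It is then given by an ordinary link diagram on $S$, with $y$ as the height. We keep it at height $0$ away from the crossings.

\subsection*{Step 1: move the crossings to the back}
The back is a regular neighborhood of a graph $G\subset S$, which we take to have at least one edge. By an isotopy of the diagram in $S$, move all the crossings, and one further point of each component, onto the interior of an edge of $G$. Keeping these points there, make every strand transverse to $G$ and disjoint from its vertices.

A thin neighborhood of $G$ now meets the diagram in short arcs, which are disjoint except that two of them meet at each crossing. By another isotopy, expand this neighborhood to fill the back, and a thin collar of it to fill the rim. Then:
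\begin{itemize}
\item the diagram meets the rim in segments $\{p\}\times I$;
\item it meets the front in disjoint embedded arcs;
\item it meets the back in embedded arcs, each passing through at most one crossing, and every component has at least one back arc.
\end{itemize}

\subsection*{Step 2: spread out the framing}
Let $K$ be a component of the link, with back arcs $a_1,\dots,a_n$. Its normal bundle is trivial, so we can orient a neighborhood of $K$. The framing of $K$ then makes some number $m\in\mathbb Z$ of full turns relative to the vertical field $\partial_y$.

Isotoping a rim segment of $K$ into a zigzag that crosses the rim three times increases $n$ by one. It preserves $m$ and the three properties above. So we may assume that $n+1\ge|m|$ and $n+1\equiv m\pmod 2$, and write
\[
m=\varepsilon_0+\varepsilon_1+\dots+\varepsilon_n,\qquad \varepsilon_i=\pm1 .
\]
Homotope the framing so that it equals $\partial_y$, except for one full turn of sign $\varepsilon_i$ inside each $a_i$ and one of sign $\varepsilon_0$ inside one front arc. Do this for every component.

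\subsection*{Step 3: cut}
Write the $2$-handle attached along $K$ as $\Delta\times I\times I$, where $\Delta$ is the core disk. Call the last two coordinates $(s,u)$, so that the framing is $\partial_u$. Identify $\partial\Delta$ with $K$.

Each back arc $a_i$ lies between two rim segments. Join these by a rectangle $R_i\subset\Delta$ running parallel to $a_i$, keeping the rectangles disjoint (Figure~\ref{fig}). Give $R_i=[0,1]\times I$ coordinates $(t,x)$ so that its ends $t=0,1$ are the two rim segments, with their own coordinate $x$. This is possible because both segments meet $a_i$ at $x=-1$. The rest of $\Delta$ consists of $n$ outer disks $\Delta_1,\dots,\Delta_n$ and one central disk $\Delta_0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.2,font=\small]
\foreach \ang/\num in {90/1,210/2,330/3}{
 \begin{scope}[rotate=\ang]
  \filldraw[fill=gray!30] (28:1) arc (28:46:1)
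    .. controls (0.33,0.35) and (0.33,-0.35) .. (-46:1)
    arc (-46:-28:1)
    .. controls (0.62,-0.25) and (0.62,0.25) .. (28:1);
  \node at (0.55,0) {$R_{\num}$};
  \node at (0.85,0) {$\Delta_{\num}$};
  \node at (1.14,0) {$a_{\num}$};
  \node at (60:1.22) {front};
 \end{scope}}
\draw[thick] (0,0) circle (1);
\node at (0,0) {$\Delta_0$};
\end{tikzpicture}
\caption{The core disk for $n=3$. The side $x=-1$ of $R_i$ faces $\Delta_i$, and the side $x=1$ faces $\Delta_0$.}
\label{fig}
\end{figure}

\emph{The pieces over the rectangles enlarge the fiber.}
A rim segment $\{p\}\times I\times\{0\}$ has the tubular neighborhood $J\times D$, where $J\subset\partial\Sigma$ is a short interval about $p$. These boxes are disjoint, and each meets the link only in its own segment, along which the framing is $\partial_y$. By uniqueness of tubular neighborhoods, we may therefore take the attaching map over the two ends of $R_i$ to be
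\[
(t,x,s,u)\longmapsto\bigl(\sigma_t(s),\,x,\,u\bigr)\in\partial\Sigma\times D,
\qquad t=0,1,
\]
where $\sigma_0$ and $\sigma_1$ parametrize the two intervals $J$, in whichever directions the attaching map dictates. Now regroup the coordinates as $\bigl((t,s),(x,u)\bigr)$:
\[
R_i\times I\times I=B_i\times D,\qquad B_i=[0,1]\times I .
\]
The formula says that $B_i\times D$ is glued to $\Sigma\times D$ by $\sigma_t$ on the first factor and by the identity on $D$, with $u=y$. So the union of $\Sigma\times D$ with all these pieces, from all the $2$-handles, is
\[
F\times D,\qquad F=\Sigma\cup(\text{all the bands }B_i).
\]
The surface $F$ is connected and has nonempty boundary. It contains $\Sigma$, so it is nonorientable if $W$ is.

\emph{The remaining pieces are Lefschetz handles.}
Each piece $\Delta_i\times I\times I$ meets $F\times D$ exactly in $\partial\Delta_i\times I\times I$. It is thus a $2$-handle attached along $\partial\Delta_i$ with framing $\partial_u$. Let $c_i=\{s=0\}$ be the core of the band $B_i$. The sides $x=\pm1$ of $R_i$ are the arcs $c_i\times\{(\pm1,0)\}$, so the attaching circles are as follows.
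\begin{itemize}
\item For $i\ge1$, the circle $\partial\Delta_i$ lies in the face $x=-1$. It projects to the simple closed curve $\gamma_i=a_i\cup c_i$ in $F$.
\item The circle $\partial\Delta_0$ lies in the face $x=1$. It projects to the simple closed curve $\gamma_0$ formed by the front arcs of $K$ and $c_1,\dots,c_n$.
\end{itemize}
Along the sides of the rectangles, $\partial_u=\partial_y$. Along $K$, the field $\partial_u$ is the framing of Step~2. Hence the framing of $\partial\Delta_i$ makes exactly one full turn relative to $\partial_y$, namely the turn $\varepsilon_i$.

Finally, each of these circles passes through at most one crossing. Assign distinct heights in $(-1,1)$ to all of them, positive for those that pass over another circle and negative for the rest. Move each circle vertically to its assigned height by linear interpolation. The upper strand at each crossing stays above the lower one, so this is an isotopy of the link, and it preserves the number of turns relative to $\partial_y$. The circles now lie over distinct points of the sides $x=\pm1$ of $D$, where $\partial_y$ is the direction of $\partial D$. The handle criterion applies. \qed

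\section{The fibration explicitly}

The fibration can be read directly from the diagram of Steps 1 and 2.
\begin{enumerate}
\item The fiber is $\Sigma$ with one band joining the two ends of each back arc. The band is twisted or not, so that the arc and the core of the band form a two-sided curve.
\item The vanishing cycles, in counterclockwise order around $\partial D$, come in three families: the back arcs that pass over a crossing, each closed up through its band; the other back arcs, closed up in the same way; and the curves $\gamma_0$, one for each $2$-handle of $W$. The curves in each family are disjoint, so their order within it is immaterial.
\item The handedness of each Dehn twist is determined by the turn $\varepsilon_i$ that its curve carries.
\end{enumerate}
Every vanishing cycle runs exactly once over some band, so it is nonzero in $H_1(F;\mathbb Z/2)$. In particular, none bounds a disk or a M\"obius band.

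\subsection*{Example}
For $W=\mathbb{RP}^2\times D^2$, the surface $\Sigma$ is a M\"obius band, $K$ is parallel to $\partial\Sigma$, and $m=0$. Draw $K$ on the front and push a short piece of it over the rim. Then $n=1$, and we write $0=1+(-1)$. The fiber is $\mathbb{RP}^2$ with two holes, and there are two vanishing cycles, one parallel to each boundary component. This recovers \cite[Example 2.4]{MO}.

\end{document}
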